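\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremst}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sca}[2]{\langle #1 | #2\rangle}
\newcommand{\nr}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\Rsp}{\mathbb{R}}
\newcommand{\Fsp}{\mathbb{F}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\Wass}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\DD}{\mathrm{D}}
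\newcommand{\dd}{\mathrm{d}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Square-root stability of optimal transport maps]{Square-root stability of optimal transport maps in one extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal transport map $T_\mu$ from a Gaussian source to a measure $\mu$ on the unit ball of $\Rsp^d$ is known to be $\frac13$-Hölder in $\mu$, and no better. We show that this exponent comes from the flatness of the target space. For targets on the unit sphere, we prove that $\nr{T_\mu-T_\nu}_{\LL^2}^2\leq 2\sqrt d\,\Wass_2(\mu,\nu)$. When $d\geq3$, such a square-root estimate holds on a smooth closed hypersurface exactly when its curvature is positive. Lifting arbitrary measures on the ball to a paraboloid then gives a linearized optimal transport distance lying between $\Wass_2$ and $2d^{1/4}\Wass_2^{1/2}$. Up to a factor $20$, no representation of measures by transport maps has a smaller modulus of continuity, at any scale and in any dimension $d\geq2$. Without the lift, no choice of source measure gives an exponent above $\frac13$.
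\end{abstract}

\maketitle

\section{Introduction}

Consider two probability measures $\rho$ and $\mu$ in the space $\Prob_2(\Rsp^d)$ of measures with a finite second moment. Their $2$-Wasserstein distance is given by
$$\Wass_2(\mu,\rho)^2=\min \Esp\abs{X-Y}^2,$$
the minimum being over all pairs of random vectors $X,Y$ with laws $\rho$ and $\mu$. When $\rho$ has a density, there is exactly one gradient of a convex function that pushes $\rho$ to $\mu$, and it realizes the minimum \cite{Brenier,McCann}. This \emph{Brenier map} is denoted $T_\mu=\nabla\phi_\mu$. Whenever the \emph{Brenier potential} $\phi_\mu$ is integrable, we give it zero mean under $\rho$. We write $\gamma_d$ for the standard Gaussian measure on $\Rsp^d$, $\Ball^d$ for the closed unit ball and $\Sph^{d-1}$ for the unit sphere.

The Brenier maps realize all the measures $\mu$ on a single probability space. We will compare them with every other way of doing so.

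\begin{definition}[Linearization by transport maps]\label{def:lin}
Let $\Y\subset\Rsp^d$ be compact and let $(\Omega,\PP)$ be a probability space. A \emph{linearization of $\Prob(\Y)$ by transport maps} assigns to each $\mu\in\Prob(\Y)$ an element $S_\mu\in\LL^2(\PP,\Rsp^d)$ whose law is $\mu$. Its \emph{modulus} is
$$\omega_S(t)=\sup\left\{\nr{S_\mu-S_\nu}_{\LL^2(\PP)}\ :\ \mu,\nu\in\Prob(\Y),\ \Wass_2(\mu,\nu)\leq t\right\}.$$
\end{definition}

The pair $(S_\mu,S_\nu)$ is a coupling, so that $\Wass_2(\mu,\nu)\leq\nr{S_\mu-S_\nu}_{\LL^2(\PP)}$ always holds. The quality of a linearization is therefore measured by its modulus.

\subsection*{Linearized optimal transport}
The choice $S_\mu=T_\mu$ is the linearized optimal transport embedding of \cite{LOT}. It turns a collection of measures into a collection of vectors of a Hilbert space, at the price of one transport problem per measure. Any vector produced by a linear method, such as a mean or a principal component, is converted back into a measure by taking its law, and this decoding is $1$-Lipschitz. In dimension one the embedding is an isometry. In higher dimension two questions arise. How much of the Wasserstein geometry do Brenier maps retain? Could other transport maps retain more?

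\subsection*{Existing results}
Rotating a target made of two pieces shows that $\mu\mapsto T_\mu$ is at best $\frac12$-Hölder \cite{Gigli,MDC}. Hölder estimates for arbitrary targets in a compact set were obtained in \cite{Berman,MDC}. Delalande and Mérigot \cite{DM} then reached the exponent $\frac16$ with respect to $\Wass_1$, for densities bounded above and below on a convex body, and treated unbounded targets as well. They proceed in two steps: a stability estimate for potentials, then a reverse Poincaré inequality of the form
\begin{equation}\label{eq:DM}
\nr{\nabla u-\nabla v}_{\LL^2}\leq C\nr{u-v}_{\LL^2}^{1/3}
\end{equation}
for Lipschitz convex functions $u,v$. The power $\frac13$ in \eqref{eq:DM} is sharp.

The best exponents have since been identified. With respect to $\Wass_1$ the exponent is $\frac14$ \cite{Merigot}; see \cite{LM} for targets with bounded moments. With respect to $\Wass_2$, the value $\frac12$ conjectured by Letrouit \cite{Letrouit} is false, and the right one for a uniform source on a convex body is $\frac13$ \cite{OpenAI}. This was extended to log-concave sources in \cite{Ruan,LetrouitManole,WW}. We state the Gaussian case.

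\begin{theoremst}[Ruan]
There is a universal constant $C$ such that the Brenier maps from $\gamma_d$ to $\mu,\nu\in\Prob(\Ball^d)$ satisfy
$$\nr{T_\mu-T_\nu}_{\LL^2(\gamma_d)}\leq C\big(\sqrt d\,\Wass_2(\mu,\nu)\big)^{1/3}.$$
For $d\geq2$ the exponent cannot be increased.
\end{theoremst}

Couplings unrelated to optimal transport do better. For each $q<1$, Li and Anantharam \cite{LA} construct by randomized hashing a coupling of all measures whose pairwise costs for $\abs{x-y}^q$ are optimal up to a factor of order $d^{q/2}$, and they show that this order is necessary. On the ball, this is a linearization with any exponent below $\frac12$, even with respect to $\Wass_1$. These results leave a polynomial gap between Brenier maps and the best available couplings.

\subsection*{Contributions}
We close this gap for the distance $\Wass_2$. The first result is that Brenier maps obey the square-root law as soon as the targets live on a curved set. Nothing else is asked of the targets.

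\begin{theoremst}[Theorems \ref{th:sphere} and \ref{th:hypersurface}]
The Brenier maps from $\gamma_d$ to $\mu,\nu\in\Prob(\Sph^{d-1})$ satisfy
$$\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}\leq2\sqrt d\,\Wass_2(\mu,\nu).$$
If $\Y$ is a smooth, compact and connected hypersurface without boundary in $\Rsp^d$, $d\geq3$, then $\mu\mapsto T_\mu$ is $\frac12$-Hölder on $(\Prob(\Y),\Wass_2)$ if and only if $\Y$ has positive curvature.
\end{theoremst}

Every measure can be placed on a curved set by adding one coordinate. Let $\ell(y)=(y,\frac12\abs y^2)$. We define the \emph{lifted Brenier map} $\widehat T_\mu:\Rsp^{d+1}\to\Rsp^d$ as the first $d$ components of the Brenier map from $\gamma_{d+1}$ to $\ell_\#\mu$. It has law $\mu$, and it is obtained by solving one ordinary quadratic transport problem. Our main result is that this linearization is the best possible one.

\begin{theoremst}[Theorems \ref{th:lift} and \ref{th:universal}]
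Let $d\geq2$. For all $\mu,\nu\in\Prob(\Ball^d)$,
$$\Wass_2(\mu,\nu)\leq\big\lVert\widehat T_\mu-\widehat T_\nu\big\rVert_{\LL^2(\gamma_{d+1})}\leq2\,d^{1/4}\,\Wass_2(\mu,\nu)^{1/2}.$$
Moreover, every linearization $S$ of $\Prob(\Ball^d)$ by transport maps satisfies
$$\forall t>0,\qquad\omega_S(t)\geq\tfrac1{10}\min\big(1,d^{1/4}t^{1/2}\big)\geq\tfrac1{20}\,\omega_{\widehat T}(t).$$
\end{theoremst}

The extra dimension is needed. Theorem \ref{th:barrier} shows that the Brenier maps from \emph{any} probability density on $\Rsp^d$ have modulus at least $\frac1{10}t^{1/3}$ on $\Prob(\Ball^d)$, for $t\leq1$. The obstruction is the convexity of the set of Brenier maps.

\begin{remark}[Dimension]
In our upper bounds, $\sqrt d$ only stands for the Gaussian width of the set that carries the targets. The lifted estimate thus extends to subsets of a Hilbert space with finite width. It also applies to all compact Riemannian manifolds (Corollary \ref{cor:hilbert}), and it has a version for unbounded targets (Theorem \ref{th:moments}).
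\end{remark}

\begin{remark}[What is not obtained]
The set of lifted maps is not convex, although their averages can still be decoded by taking the law. Our optimality statement concerns linearizations by transport maps. It does not cover arbitrary embeddings into Hilbert spaces, and we do not determine the best exponent of $\widehat T$ with respect to $\Wass_1$.
\end{remark}

The upper bounds follow the two steps of \cite{DM}. For the first step we use the Lipschitz stability of potentials proved in \cite{Ruan,LetrouitManole}. The new point is in the second step. A Brenier potential whose target lies on a level set of a function $H$ solves the Hamilton--Jacobi equation $H(\nabla\phi)=0$, and for convex solutions of such an equation the power $\frac13$ in \eqref{eq:DM} can be raised to $\frac12$. We apply this to curved targets (\S\ref{sec:curved}) and to the lifted maps (\S\ref{sec:lift}). The lower bounds are established next (\S\ref{sec:lower}), and the improved reverse Poincaré inequality is proved last (\S\ref{sec:reverse}).

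\section{Stability of optimal transport maps with curved targets}\label{sec:curved}

For a compact set $\Y\subset\Rsp^d$, we put
$$h_\Y(x)=\max_{y\in\Y}\sca xy,\qquad g(\Y)=\nr{h_\Y}_{\LL^2(\gamma_d)}.$$
If $\Y\subset\Ball^d$, then $g(\Y)\leq\sqrt d$. By the Gaussian Poincaré inequality, $g(\Y)$ then exceeds the usual Gaussian width $\int h_\Y\dd\gamma_d$ by at most $1$. In particular $g(\Y)\leq1+\sqrt{2\log N}$ when $\Y\subset\Ball^d$ has $N$ points.

\begin{theorem}[Spherical targets]\label{th:sphere}
Let $\Y\subset\Rsp^d$ be compact, let $\mu,\nu\in\Prob(\Y)$ and let $R\geq0$. The Brenier maps from $\gamma_d$ satisfy
$$\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}\leq2g(\Y)\,\Wass_2(\mu,\nu)+\int\abs{\abs y^2-R^2}\dd(\mu+\nu)(y).$$
In particular, $\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}\leq2\sqrt d\,\Wass_2(\mu,\nu)$ for $\mu,\nu\in\Prob(\Sph^{d-1})$.
\end{theorem}

We say that a hypersurface has \emph{positive curvature} if its second fundamental form is definite at every point.

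\begin{theorem}[Hypersurfaces]\label{th:hypersurface}
Let $d\geq3$ and let $\Y\subset\Rsp^d$ be a smooth, compact and connected hypersurface without boundary. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Y$ has positive curvature;
\item[(ii)] there is a constant $C$ such that the Brenier maps from $\gamma_d$ satisfy $\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}\leq C\,\Wass_2(\mu,\nu)$ for all $\mu,\nu\in\Prob(\Y)$.
\end{enumerate}
\end{theorem}

The upper bounds rest on two statements. The first one is \cite[Theorem 1.1]{Ruan}. It was obtained independently by Letrouit and Manole \cite{LetrouitManole}, after the case of uniform sources was treated in \cite{OpenAI}.

\begin{theorem}[Stability of potentials, \cite{Ruan,LetrouitManole}]\label{th:potentials}
Let $\rho=e^{-V}$ be a probability density on $\Rsp^d$, where $V:\Rsp^d\to\Rsp$ and $V-\frac\kappa2\abs\cdot^2$ is convex for some $\kappa>0$. For all $\mu,\nu\in\Prob_2(\Rsp^d)$, the Brenier potentials are finite convex functions on $\Rsp^d$, they belong to $\LL^2(\rho)$, and
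$$\nr{\phi_\mu-\phi_\nu}_{\LL^2(\rho)}\leq\kappa^{-1/2}\,\Wass_2(\mu,\nu).$$
\end{theorem}

The second statement takes the place of \eqref{eq:DM}. Its proof is postponed to Section \ref{sec:reverse}. We write $w_\pm=\max(\pm w,0)$, and we denote the Bregman divergence of a convex function $H$ by
$$D_H(z,y)=H(z)-H(y)-\sca{\nabla H(y)}{z-y}\geq0.$$

\begin{proposition}[Reverse Poincaré inequality]\label{prop:reverse}
Let $\rho=e^{-V}$ be a probability density with $V\in\Class^1(\Rsp^d)$, and let $H\in\Class^2(\Rsp^d)$ be convex. Let $u,v:\Rsp^d\to\Rsp$ be convex and set $w=u-v$. Assume that $\abs w\abs{\nabla H(\nabla u)}(1+\abs{\nabla V})$ and $H(\nabla v)-H(\nabla u)$ belong to $\LL^1(\rho)$. Then
\begin{align*}
\int_{\{w>0\}}D_H(\nabla v,\nabla u)\dd\rho\leq{}&\int w_+\sca{\nabla H(\nabla u)}{\nabla V}\dd\rho\\
&+\int_{\{w>0\}}\big(H(\nabla v)-H(\nabla u)\big)\dd\rho.
\end{align*}
\end{proposition}

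We will always add this inequality to the one obtained by exchanging $u$ and $v$. The sum accounts for the whole space, because $\nabla u=\nabla v$ almost everywhere on $\{w=0\}$.

\begin{proof}[Proof of Theorem \ref{th:sphere}]
Take $u=\phi_\mu$, $v=\phi_\nu$ and $H(y)=\frac12(\abs y^2-R^2)$. Then $\nabla H(y)=y$, $D_H(z,y)=\frac12\abs{z-y}^2$ and $\nabla V(x)=x$. The integrability assumptions hold because $T_\mu,T_\nu$ are bounded and $w\in\LL^2(\gamma_d)$. Proposition \ref{prop:reverse} gives
\begin{align*}
\tfrac12\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}\leq{}&\int\big(w_+\sca x{T_\mu}+w_-\sca x{T_\nu}\big)\dd\gamma_d\\
&+\int\big(\abs{H(T_\mu)}+\abs{H(T_\nu)}\big)\dd\gamma_d.
\end{align*}
Both scalar products are at most $h_\Y(x)$. The first integral is therefore at most $g(\Y)\nr w_{\LL^2(\gamma_d)}$, and $\nr w_{\LL^2(\gamma_d)}\leq\Wass_2(\mu,\nu)$ by Theorem \ref{th:potentials}. The second integral equals $\int\abs H\dd(\mu+\nu)$.
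\end{proof}

\begin{remark}[Embedding by potentials]
For $\mu,\nu\in\Prob(\Sph^{d-1})$, the same proof yields
$$\frac{\Wass_2(\mu,\nu)^2}{2\sqrt d}\leq\nr{\phi_\mu-\phi_\nu}_{\LL^2(\gamma_d)}\leq\Wass_2(\mu,\nu).$$
For general targets, \eqref{eq:DM} only gives the third power of $\Wass_2$ on the left.
\end{remark}

The argument is not tied to the Gaussian measure or to the round sphere.

\begin{proposition}[Convex level sets]\label{prop:level}
Let $\rho=e^{-V}$ be as in Theorem \ref{th:potentials}, with $V\in\Class^1(\Rsp^d)$ and finite Fisher information $I=\int\abs{\nabla V}^2\dd\rho$. Let $H\in\Class^2(\Rsp^d)$ be convex and let $\Y\subset\{H=0\}$ be compact. Assume that for some $L,\lambda>0$ and all $y,z\in\Y$,
$$\abs{\nabla H(y)}\leq L,\qquad\sca{\nabla H(y)}{y-z}\geq\tfrac\lambda2\abs{y-z}^2.$$
Then for all $\mu,\nu\in\Prob(\Y)$,
$$\nr{T_\mu-T_\nu}^2_{\LL^2(\rho)}\leq\frac{2L}\lambda\sqrt{\frac I\kappa}\;\Wass_2(\mu,\nu).$$
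\end{proposition}

\begin{proof}
For $y,z\in\Y$ we have $D_H(z,y)=\sca{\nabla H(y)}{y-z}$. With $w=\phi_\mu-\phi_\nu$, Proposition \ref{prop:reverse} gives
$$\tfrac\lambda2\nr{T_\mu-T_\nu}^2_{\LL^2(\rho)}\leq L\int\abs w\abs{\nabla V}\dd\rho\leq L\sqrt I\,\nr w_{\LL^2(\rho)},$$
and Theorem \ref{th:potentials} concludes.
\end{proof}

For the converse in Theorem \ref{th:hypersurface}, we use targets with three almost aligned atoms. This is the mechanism of the counterexample in \cite{OpenAI}.

\begin{lemma}\label{lem:four}
Let $p\in\Rsp^d$ and $0<r\leq\delta$. Let $e,n,n'$ be unit vectors with $n,n'\perp e$ and $\abs{n-n'}\geq1$. There are probability measures $\mu$ on $\{p\pm\delta e,\,p+rn\}$ and $\nu$ on $\{p\pm\delta e,\,p+rn'\}$ whose Brenier maps from $\gamma_d$ satisfy
$$\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}\geq c\,r\delta,\qquad\Wass_2(\mu,\nu)\leq C\,r^{3/2}\delta^{-1/2},$$
where $c,C>0$ are universal.
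\end{lemma}

\begin{proof}
Translating both targets changes neither quantity, so we may take $p=0$. Let $\mu$ and $\nu$ be the images of $\gamma_d$ under the gradients of the convex functions
$$x\mapsto\max\big(\delta\abs{\sca xe},r\sca xn\big)\quad\text{and}\quad x\mapsto\max\big(\delta\abs{\sca xe},r\sca x{n'}\big).$$
These gradients are $T_\mu$ and $T_\nu$. Some orthogonal map fixes $e$ and sends $n$ to $n'$. Hence $\mu$ and $\nu$ give the same masses to $\pm\delta e$, and $\mu(\{rn\})=\nu(\{rn'\})$. The last mass equals $\gamma_d(\delta\abs{\sca xe}<r\sca xn)$, which is at most $r/\delta$. Moving this atom shows that $\Wass_2(\mu,\nu)^2\leq4r^3/\delta$.

Consider now the set where $\sca xn\geq1$, $\sca x{n'}\leq0$ and $0<\abs{\sca xe}<r/\delta$. The last condition is independent of the first two, and $\sca n{n'}\leq\frac12$. This set therefore has measure at least $cr/\delta$. On it, $T_\mu=rn$ and $T_\nu=\pm\delta e$, so that $\abs{T_\mu-T_\nu}\geq\delta$.
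\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hypersurface}]
Assume (i). By Hadamard's theorem, $\Y$ bounds a convex body, which we translate so that the origin is an interior point. If $j$ is its gauge, then $H=j^4-1$ is convex and $\Class^2$. On $\Y$ it vanishes, and its gradient is a nonzero outer normal. By Blaschke's rolling theorem there is $R_0$ such that $\Y$ lies in the ball of radius $R_0$ tangent to it at any given point $y$. This means that
$$\sca{\nabla H(y)}{y-z}\geq\frac{\abs{\nabla H(y)}}{2R_0}\abs{y-z}^2\qquad\text{for all }y,z\in\Y.$$
Proposition \ref{prop:level} then gives (ii).

Assume that (i) fails. The second fundamental form then vanishes on a unit tangent vector $e$ at some point. After a rigid motion, $\Y$ is near this point the graph of a smooth function $f$ defined near $0\in\Rsp^{d-1}$, with $f(0)=0$, $\nabla f(0)=0$ and $f(se)=bs^3+O(s^4)$. For small $\tau>0$, consider the chord joining the points $(\pm\tau e,f(\pm\tau e))$ of $\Y$. Its half-length is $\delta\sim\tau$ and its direction is $(e,\sigma)$ with $\sigma=O(\tau^2)$. Since the cubic terms cancel, its midpoint is $p=(0,q)$ with $q=O(\tau^4)$.

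As $d\geq3$, there is a unit vector $e'\in\Rsp^{d-1}$ orthogonal to $e$. The point of $\Y$ above $ae+se'$ lies in the bisector hyperplane of the chord when
$$a+\sigma\big(f(ae+se')-q\big)=0.$$
By the implicit function theorem, this equation has a solution $a(s)$ for $\abs s\leq\tau$, with $a(0)=O(\tau^6)$ and $a'=O(\tau^2)$. We obtain a curve contained in $\Y$ and in the bisector. At $s=0$ it is within $O(\tau^4)$ of $p$, and its velocity is $(e',0)+O(\tau)$. Set $r=\tau^{7/2}$. The curve meets the sphere of center $p$ and radius $r$ at two points $p+rn$ and $p+rn'$, with $n\to(e',0)$ and $n'\to(-e',0)$ as $\tau\to0$. Lemma \ref{lem:four} provides $\mu,\nu\in\Prob(\Y)$ with
$$\frac{\nr{T_\mu-T_\nu}^2_{\LL^2(\gamma_d)}}{\Wass_2(\mu,\nu)}\geq\frac cC\left(\frac{\delta^3}r\right)^{1/2}.$$
The right-hand side is of order $\tau^{-1/4}$, so (ii) fails.
\end{proof}

\section{Stability of the lifted maps}\label{sec:lift}

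Recall that $\ell(y)=(y,\frac12\abs y^2)$, and that $\widehat T_\mu$ consists of the first $d$ components of the Brenier map from $\gamma_{d+1}$ to $\ell_\#\mu$. We write the points of the source as $(x,s)\in\Rsp^d\times\Rsp$. The map $\ell$ is the lifting classically used for Voronoi and power diagrams \cite{Aurenhammer}; here the source is spread over the new direction as well. For instance, if $\mu=\sum_im_i\delta_{y_i}$, then $\widehat T_\mu(x,s)$ is the point $y_i$ that maximizes
$$\sca x{y_i}+\tfrac s2\abs{y_i}^2-\psi_i,$$
the weights $\psi_i$ being adjusted so that $y_i$ is selected with probability $m_i$.

\begin{theorem}[Stability of the lifted map, compact case]\label{th:lift}
Let $\Y\subset\Ball^d$ be compact. For all $\mu,\nu\in\Prob(\Y)$,
$$\Wass_2(\mu,\nu)^2\leq\big\lVert\widehat T_\mu-\widehat T_\nu\big\rVert^2_{\LL^2(\gamma_{d+1})}\leq\sqrt{8\big(g(\Y)^2+1\big)}\;\Wass_2(\mu,\nu).$$
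The constant is at most $4\sqrt d$. In particular $\omega_{\widehat T}(t)\leq2\min(1,d^{1/4}t^{1/2})$.
\end{theorem}

For unbounded targets the exponent $\frac12$ survives with respect to $\Wass_4$. We set $M_p(\mu)=\int\abs y^p\dd\mu(y)$.

\begin{theorem}[Stability of the lifted map]\label{th:moments}
If $M_4(\mu)\leq M^4$ and $M_4(\nu)\leq M^4$, then
$$\big\lVert\widehat T_\mu-\widehat T_\nu\big\rVert^2_{\LL^2(\gamma_{d+1})}\leq\sqrt{8(d+2)}\,(1+M^2)\,\Wass_4(\mu,\nu).$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:lift} and \ref{th:moments}]
Suppose that $\mu$ and $\nu$ have finite fourth moments, so that $\ell_\#\mu$ and $\ell_\#\nu$ belong to $\Prob_2(\Rsp^{d+1})$. Let $u,v$ be their Brenier potentials and let $w=u-v$. Both lifted measures live on the zero set of the convex function $H(y,r)=\frac12\abs y^2-r$, for which
$$\nabla H(y,r)=(y,-1),\qquad D_H\big((z,r'),(y,r)\big)=\tfrac12\abs{z-y}^2.$$
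The integrability assumptions of Proposition \ref{prop:reverse} hold, since $w\in\LL^2$ while $\widehat T_\mu$, $\widehat T_\nu$ and $\nabla V=(x,s)$ are in $\LL^4$. Hence
\begin{equation}\label{eq:lifted}
\tfrac12\big\lVert\widehat T_\mu-\widehat T_\nu\big\rVert^2_{\LL^2}\leq\int w_+\big(\sca x{\widehat T_\mu}-s\big)\dd\gamma_{d+1}+\int w_-\big(\sca x{\widehat T_\nu}-s\big)\dd\gamma_{d+1}.
\end{equation}
Moreover, $\abs{\ell(y)-\ell(z)}^2=\abs{y-z}^2+\frac14\sca{y-z}{y+z}^2$. By Theorem \ref{th:potentials}, every coupling $(Y,Z)$ of $\mu$ and $\nu$ thus satisfies
\begin{equation}\label{eq:w}
\nr w^2_{\LL^2}\leq\Wass_2(\ell_\#\mu,\ell_\#\nu)^2\leq\Esp\left[\abs{Y-Z}^2\left(1+\tfrac14\abs{Y+Z}^2\right)\right].
\end{equation}

\emph{Compact case.} The right-hand side of \eqref{eq:lifted} is at most
$$\int\abs w\big(h_\Y(x)-s\big)\dd\gamma_{d+1}\leq\sqrt{g(\Y)^2+1}\,\nr w_{\LL^2},$$
and \eqref{eq:w} gives $\nr w_{\LL^2}\leq\sqrt2\,\Wass_2(\mu,\nu)$. This proves the upper bound. The last two assertions follow from $8(d+1)\leq16d$ and $\lvert\widehat T_\mu-\widehat T_\nu\rvert\leq2$.

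\emph{General case.} Since $\int\abs x^4\dd\gamma_d=d(d+2)\leq(d+1)^2$, Hölder's inequality gives
$$\big\lVert\sca x{\widehat T_\mu}-s\big\rVert_{\LL^2}\leq\sqrt{d+1}\,M+1\leq\sqrt{d+2}\,\sqrt{1+M^2},$$
and likewise for $\nu$. Next, $\nr{w_+}_{\LL^2}+\nr{w_-}_{\LL^2}\leq\sqrt2\nr w_{\LL^2}$. Finally, \eqref{eq:w} applied to an optimal coupling for $\Wass_4$ gives $\nr w_{\LL^2}\leq\sqrt{1+M^2}\,\Wass_4(\mu,\nu)$. Inserting these three bounds in \eqref{eq:lifted} proves Theorem \ref{th:moments}.
\end{proof}

\begin{remark}[Higher moments]
Suppose that $M_p(\mu)$ and $M_p(\nu)$ are bounded for some $p>4$, and set $\theta=\frac{p-4}{p-2}$. With $R=1+\abs Y+\abs Z$, the right-hand side of \eqref{eq:w} is at most
$$\Esp\big[\abs{Y-Z}^{2\theta}R^{4-2\theta}\big]\leq\big(\Esp\abs{Y-Z}^2\big)^\theta\big(\Esp R^p\big)^{1-\theta}.$$
On such a class, $\widehat T$ is therefore Hölder with respect to $\Wass_2$ with exponent $\frac{p-4}{2(p-2)}$. This does not depend on $d$ and tends to $\frac12$ as $p\to\infty$.
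\end{remark}

Theorem \ref{th:lift} involves the dimension only through the width, so it passes to Hilbert spaces. For a subset $\Y$ of a Hilbert space, let $g^*(\Y)$ be the supremum of $g(F)$ over the finite sets $F\subset\Y$. Here $g(F)$ is computed in any finite-dimensional subspace containing $F$. For example, $g^*$ is finite for an ellipsoid with square-summable semi-axes.

\begin{corollary}[Other ground spaces]\label{cor:hilbert}
Let $\Y$ be a compact subset of the unit ball of a separable Hilbert space, with $g^*(\Y)<\infty$. On a single probability space there are $\Y$-valued random variables $(\widehat T_\mu)_{\mu\in\Prob(\Y)}$ such that $\widehat T_\mu$ has law $\mu$ and
$$\Esp\big\lvert\widehat T_\mu-\widehat T_\nu\big\rvert^2\leq\sqrt{8\big(g^*(\Y)^2+1\big)}\;\Wass_2(\mu,\nu).$$
The same holds on a compact connected Riemannian manifold, for the geodesic distance and with a constant depending on the manifold.
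\end{corollary}

\begin{proof}
Take an isonormal Gaussian process on the Hilbert space and an independent standard Gaussian variable $s$. On each finite-dimensional subspace $E$ the process defines a standard Gaussian vector $x_E$, and these vectors are compatible with orthogonal projections. If $\mu$ has finite support contained in $E$, we evaluate its lifted map on $E\times\Rsp$ at $(x_E,s)$. The result does not depend on $E$. Indeed, by uniqueness of Brenier maps, enlarging $E$ composes the potential with a projection.

For finitely supported measures the estimate is Theorem \ref{th:lift}. These measures are dense in $\Prob(\Y)$, so $\widehat T$ extends by uniform continuity. The extension has the right laws, because convergence in $\LL^2$ implies convergence in law. For the last assertion, use a smooth embedding of the manifold into a Euclidean unit ball, which is bi-Lipschitz by compactness.
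\end{proof}

\section{Lower bounds for linearizations by transport maps}\label{sec:lower}

In this section, $S$ is an arbitrary linearization in the sense of Definition \ref{def:lin}. It need not come from a transport problem. Relations between subsets of $\Omega$ are understood up to null sets.

\begin{theorem}[Optimality of the square-root law]\label{th:universal}
Let $d\geq2$. Every linearization $S$ of $\Prob(\Sph^{d-1})$ by transport maps, and hence every linearization of $\Prob(\Ball^d)$, satisfies
$$\forall t>0,\qquad\omega_S(t)\geq\tfrac1{10}\min\big(1,d^{1/4}t^{1/2}\big).$$
\end{theorem}

Thus Theorems \ref{th:sphere} and \ref{th:lift} are sharp both in the exponent and in the dimension. The proof combines the rotating targets of \cite{Gigli,MDC} with uniform measures on the cosets of a code, which Khot and Naor \cite{KN} used to study $\Wass_1$. Related lower bounds for simultaneous couplings appear in \cite{LA}.

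\begin{proof}
Let $m=\lfloor d/2\rfloor\geq d/3$. Choose a linear subspace $C\subset\Fsp_2^m$ which is maximal among those whose nonzero elements have Hamming weight at least $m/4$. By maximality, every word is at distance less than $m/4$ from $C$. A Hamming ball of radius $m/4$ has at most $2^{5m/6}$ elements, since the binary entropy of $\frac14$ is less than $\frac56$. Therefore $\dim C\geq m/6$.

For $\theta\in(\Rsp/2\pi\mathbb Z)^m$, set
$$z(\theta)=m^{-1/2}(e^{i\theta_1},\dots,e^{i\theta_m})\in\mathbb C^m\subset\Rsp^d.$$
Let $\mu_\theta\in\Prob(\Sph^{d-1})$ be the uniform measure on $\{z(\theta+\pi c):c\in C\}$. We can write $S_{\mu_\theta}=z(\theta+\pi F_\theta)$ for a $C$-valued random variable $F_\theta$. For $c\in C$ we have $\mu_{\theta+\pi c}=\mu_\theta$, and hence $F_{\theta+\pi c}=F_\theta+c$.

It follows that, almost surely, each level set of the function $b\mapsto F_{\pi b}$ on $\Fsp_2^m$ meets each coset of $C$ exactly once, and so has $2^{m-\dim C}$ elements. By the edge-isoperimetric inequality \cite{Hart}, a set of $N$ vertices of the hypercube spans at most $\frac12N\log_2N$ edges. Out of the $m2^{m-1}$ edges, at most $(m-\dim C)2^{m-1}$ therefore lie within a level set. Taking expectations, we find an edge $\{b,b+e_j\}$ such that
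$$\PP\big(F_{\pi b}\neq F_{\pi(b+e_j)}\big)\geq\tfrac16.$$

Fix an integer $k\geq2$ and go from $\pi b$ to $\pi(b+e_j)$ in $k$ steps equal to $\frac\pi ke_j$. For one of these steps, say from $\theta$ to $\theta'$, we have $\PP(F_\theta\neq F_{\theta'})\geq\frac1{6k}$. On this event $F_\theta$ and $F_{\theta'}$ differ in at least $m/4$ coordinates. Each of these coordinates contributes $\frac1m\abs{1+e^{i\alpha}}^2\geq\frac2m$ to $\abs{S_{\mu_\theta}-S_{\mu_{\theta'}}}^2$, where $\alpha\in\{0,\frac\pi k\}$. Consequently,
$$\nr{S_{\mu_\theta}-S_{\mu_{\theta'}}}^2_{\LL^2(\PP)}\geq\frac1{12k},\qquad\text{whereas}\qquad\Wass_2(\mu_\theta,\mu_{\theta'})\leq\frac\pi{k\sqrt m}.$$
Given $t$, take the least $k\geq2$ such that $\frac\pi{k\sqrt m}\leq t$. Either $k=2$ or $k\leq\frac{3\pi}{2t\sqrt m}$. Hence
$$\omega_S(t)^2\geq\min\left(\frac1{24},\frac{t\sqrt m}{18\pi}\right)\geq\frac1{100}\min\big(1,t\sqrt d\big).\qedhere$$
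\end{proof}

We now explain why the exponent $\frac12$ is out of reach without the lift. We say that $S$ is \emph{exact on pairs} if $\nr{S_\mu-S_\nu}_{\LL^2(\PP)}=\Wass_2(\mu,\nu)$ whenever $\mu$ and $\nu$ are supported on the same two points. This means that the set sent to one of the two points increases with the mass of that point.

\begin{theorem}[Obstruction from convexity]\label{th:barrier}
Let $d\geq2$ and let $S$ be a linearization of $\Prob(\Ball^d)$ by transport maps. If $S$ is exact on pairs and its image is convex, then
$$\forall t\in(0,1],\qquad\omega_S(t)\geq\tfrac1{10}\,t^{1/3}.$$
In particular, this holds for the Brenier maps from any absolutely continuous probability measure on $\Rsp^d$.
\end{theorem}

\begin{remark}[Scope]
Brenier maps satisfy both assumptions. Gradients of convex functions with values in $\Ball^d$ form a convex set, and for targets on two given points the cells are parallel half-spaces. The theorem thus extends to all sources the counterexamples given for particular ones in \cite{Letrouit,OpenAI,Ruan,WW}. The lifted maps are exact on pairs for the same reason, so Theorem \ref{th:lift} implies that their image is not convex.
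\end{remark}

\begin{proof}[Proof of Theorem \ref{th:barrier}]
Let $e_\theta=(\cos\theta,\sin\theta,0,\dots,0)$. For $a\in[0,1]$, let $U(\theta,a)$ be the map that $S$ assigns to $a\delta_{e_\theta}+(1-a)\delta_{-e_\theta}$, and let $A(\theta,a)$ be the set where it equals $e_\theta$. This set has probability $a$ and increases with $a$. We put $A(\theta,a)=\emptyset$ for $a<0$ and $A(\theta,a)=\Omega$ for $a>1$. For $j\geq2$, define
$$\eps_j=2^{-j}\pi,\qquad L_j=\sup_{\theta,a}\PP\big(A(\theta-\eps_j,a)\sd A(\theta+\eps_j,a)\big).$$
The sets $A(0,\frac12)$ and $A(\pi,\frac12)$ are complementary. The triangle inequality therefore gives
\begin{equation}\label{eq:L}
2\eps_j/\pi\leq L_j\leq1,\qquad L_j\leq2L_{j+1}.
\end{equation}
Fix $j$, write $\eps=\eps_j$ and $L=L_j$, and set $\eta=2\,\omega_S(2\eps\sqrt L)^2$. We will prove that $L\leq10\eta$.

\emph{Step 1: comparison of two midpoints.} Let $a,b\in[0,1]$, $A=A(\theta-\eps,a)$ and $B=A(\theta+\eps,b)$, and assume that $\PP(A\sd B)\leq3L$. Set $a'=\PP(A\cap B)$ and $b'=\PP(A\cup B)$. We claim that
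\begin{equation}\label{eq:midpoints}
\PP\big((A\cap B)\sd A(\theta,a')\big)\leq\eta,\qquad\PP\big((A\cup B)\sd A(\theta,b')\big)\leq\eta.
\end{equation}
Consider the two maps
$$X=\tfrac12\big(U(\theta-\eps,a)+U(\theta+\eps,b)\big),\qquad X'=\tfrac12\big(U(\theta,a')+U(\theta,b')\big).$$
The map $X$ equals $(\cos\eps)e_\theta$ on $A\cap B$ and $-(\cos\eps)e_\theta$ outside $A\cup B$. On $A\sd B$ it is orthogonal to $e_\theta$ and has length $\sin\eps$. The map $X'$ equals $e_\theta$ on $A(\theta,a')$, $-e_\theta$ outside $A(\theta,b')$, and $0$ elsewhere. The three corresponding regions have the same probabilities. The squared $\Wass_2$ distance between the laws of $X$ and $X'$ is thus at most
$$(1-\cos\eps)^2+3L\sin^2\eps\leq\tfrac14\eps^4+3\eps^2L\leq4\eps^2L,$$
where we used $\eps^2\leq\frac\pi4\cdot\frac\pi2L$. By convexity, $X$ and $X'$ belong to the image of $S$, so each is the map assigned to its own law. Hence $\nr{X-X'}^2_{\LL^2(\PP)}\leq\eta/2$. On each of the two sets in \eqref{eq:midpoints} we have $\abs{X-X'}^2\geq\cos^2\eps\geq\frac12$. The claim follows.

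\emph{Step 2: proof that $L\leq10\eta$.} We may assume that $\eta\leq L/2$. Apply Step 1 with $b=a$. Then $a'\geq a-\frac L2$ and $b'\leq a+\frac L2$. For all $a\in[0,1]$ and both signs, this gives
\begin{equation}\label{eq:sandwich}
\begin{aligned}
\PP\big(A(\theta,a-\tfrac L2)\setminus A(\theta\pm\eps,a)\big)&\leq\eta,\\
\PP\big(A(\theta\pm\eps,a)\setminus A(\theta,a+\tfrac L2)\big)&\leq\eta.
\end{aligned}
\end{equation}
Now take $A=A(\theta-\eps,a)$ and $B=A(\theta+\eps,b)$ with $b=\min(1,a+L)$. We have $\PP(A\setminus B)\leq2\eta$. This is clear if $b=1$, and otherwise it follows from \eqref{eq:sandwich} by passing through $A(\theta,a+\frac L2)$. Therefore
$$\PP(A\sd B)=b-a+2\PP(A\setminus B)\leq3L,$$
and Step 1 applies again. The successive symmetric differences of the four sets
$$A,\qquad A\cap B,\qquad A\big(\theta,\PP(A\cap B)\big),\qquad A(\theta,a)$$
have probabilities at most $2\eta$, $\eta$ and $2\eta$. Thus $\PP\big(A(\theta-\eps,a)\sd A(\theta,a)\big)\leq5\eta$. Exchanging the roles of $\theta-\eps$ and $\theta+\eps$ gives the same bound for $A(\theta+\eps,a)$. Since $\theta$ and $a$ are arbitrary, $L\leq10\eta$.

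\emph{Step 3: choice of the scale.} Set $t_j=2\eps_j\sqrt{L_j}$. Step 2 reads $\omega_S(t_j)^2\geq L_j/20$. By \eqref{eq:L},
$$t_j\leq\pi L_j^{3/2},\qquad t_j\leq2^{3/2}t_{j+1},\qquad t_2>1,\qquad t_j\to0.$$
Given $t\in(0,1]$, let $j$ be the first index such that $t_j\leq t$. Then $t_j\geq2^{-3/2}t$, and
$$\omega_S(t)^2\geq\frac1{20}\left(\frac{t_j}\pi\right)^{2/3}\geq\frac{t^{2/3}}{40\pi^{2/3}}\geq\frac{t^{2/3}}{100}.\qedhere$$
\end{proof}

\section{Reverse Poincaré inequality for convex solutions of Hamilton--Jacobi equations}\label{sec:reverse}

It remains to prove Proposition \ref{prop:reverse}. The model case is that of two convex solutions of the eikonal equation $\abs{\nabla u}=\abs{\nabla v}=1$. Their difference $w$ satisfies
$$\abs{\nabla w}^2=2\sca{\nabla u}{\nabla w}=-2\sca{\nabla v}{\nabla w}.$$
We use the first expression where $w>0$ and the second one where $w<0$. After an integration by parts, second derivatives appear only through $-w_+\Delta u$ and $-w_-\Delta v$. Both terms are nonpositive and can be dropped. Without the equation, the terms $w_+\Delta v$ and $w_-\Delta u$ appear as well, with the unfavorable sign.

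\begin{remark}[Relation to the $\LL^1$ theory]
One-sided bounds on the divergence of the characteristic field, as in the next lemma, are the basis of the $\LL^1$ stability theory for semiconcave solutions of Hamilton--Jacobi equations; see Lin and Tadmor \cite{LT}. Here this bound serves to control the gradient of the difference of two stationary solutions.
\end{remark}

\begin{lemma}\label{lem:div}
Let $H\in\Class^2(\Rsp^d)$ and $u:\Rsp^d\to\Rsp$ be convex. For every nonnegative Lipschitz function $\zeta$ with compact support,
$$\int\sca{\nabla H(\nabla u)}{\nabla\zeta}\dd x\leq0.$$
\end{lemma}

\begin{proof}
Let $u_k$ be the convolutions of $u$ with a sequence of nonnegative mollifiers. They are smooth and convex, so that
$$\dive\big(\nabla H(\nabla u_k)\big)=\tr\big(\DD^2H(\nabla u_k)\,\DD^2u_k\big)\geq0,$$
being the trace of a product of two positive semidefinite matrices. An integration by parts gives the inequality for $u_k$. The gradients $\nabla u_k$ are uniformly bounded on the support of $\zeta$ and converge almost everywhere to $\nabla u$. Dominated convergence concludes.
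\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reverse}]
Write $N=\nabla H(\nabla u)$. For $R>0$, the cutoff $\chi_R(x)=\min\big(1,(2-\abs x/R)_+\big)$ is $\frac1R$-Lipschitz, and it increases to $1$ as $R\to\infty$. The function $w$ is locally Lipschitz, and $\nabla w_+=\mathbf 1_{\{w>0\}}\nabla w$ almost everywhere. Lemma \ref{lem:div} applied to $\zeta=\chi_Rw_+e^{-V}$ therefore gives
$$\int_{\{w>0\}}\chi_R\sca N{\nabla w}\dd\rho\leq\int\chi_Rw_+\sca N{\nabla V}\dd\rho+\frac1R\int w_+\abs N\dd\rho.$$
By definition of the Bregman divergence,
$$D_H(\nabla v,\nabla u)=\sca N{\nabla w}+H(\nabla v)-H(\nabla u).$$
It follows that
\begin{align*}
\int_{\{w>0\}}\chi_RD_H(\nabla v,\nabla u)\dd\rho\leq{}&\int\chi_Rw_+\sca N{\nabla V}\dd\rho+\frac1R\int w_+\abs N\dd\rho\\
&+\int_{\{w>0\}}\chi_R\big(H(\nabla v)-H(\nabla u)\big)\dd\rho.
\end{align*}
We let $R\to\infty$, using monotone convergence on the left and the integrability assumptions on the right.
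\end{proof}

\begin{thebibliography}{99}

\bibitem{Aurenhammer}
F.~Aurenhammer.
Power diagrams: properties, algorithms and applications.
\emph{SIAM J. Comput.}, 16:78--96, 1987.

\bibitem{Berman}
R.~J. Berman.
Convergence rates for discretized Monge--Ampère equations and quantitative stability of optimal transport.
\emph{Found. Comput. Math.}, 21:1099--1140, 2021.

\bibitem{Brenier}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued functions.
\emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{DM}
A.~Delalande and Q.~Mérigot.
Quantitative stability of optimal transport maps under variations of the target measure.
\emph{Duke Math. J.}, 172:3321--3357, 2023.

\bibitem{Gigli}
N.~Gigli.
On Hölder continuity-in-time of the optimal transport map towards measures along a curve.
\emph{Proc. Edinb. Math. Soc.}, 54:401--409, 2011.

\bibitem{Hart}
S.~Hart.
A note on the edges of the $n$-cube.
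\emph{Discrete Math.}, 14:157--163, 1976.

\bibitem{KN}
S.~Khot and A.~Naor.
Nonembeddability theorems via Fourier analysis.
\emph{Math. Ann.}, 334:821--852, 2006.

\bibitem{Letrouit}
C.~Letrouit.
Unstable optimal transport maps.
Preprint, 2025.

\bibitem{LetrouitManole}
C.~Letrouit and T.~Manole.
Sharp stability of Brenier potentials and its link to Poincaré inequalities.
arXiv:2610.37659, 2026.

\bibitem{LM}
C.~Letrouit and Q.~Mérigot.
Embedding large subsets of Wasserstein spaces into Banach spaces.
arXiv:2610.12029, 2026.

\bibitem{LA}
C.~T. Li and V.~Anantharam.
Pairwise multi-marginal optimal transport and embedding for earth mover's distance.
arXiv:1908.01388, 2019.

\bibitem{LT}
C.-T. Lin and E.~Tadmor.
$L^1$-stability and error estimates for approximate Hamilton--Jacobi solutions.
\emph{Numer. Math.}, 87:701--735, 2001.

\bibitem{McCann}
R.~J. McCann.
Existence and uniqueness of monotone measure-preserving maps.
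\emph{Duke Math. J.}, 80:309--323, 1995.

\bibitem{Merigot}
Q.~Mérigot.
Sharp stability of Brenier maps via quantitative regularity of potentials.
Preprint, 2026.

\bibitem{MDC}
Q.~Mérigot, A.~Delalande, and F.~Chazal.
Quantitative stability of optimal transport maps and linearization of the 2-Wasserstein space.
In \emph{Proceedings of AISTATS}, PMLR 108, 2020.

\bibitem{OpenAI}
OpenAI.
Sharp one-third stability of Brenier maps.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Ruan}
Y.~Ruan.
Sharp potential and Brenier map $W_2$-stability for log-concave sources.
arXiv:2610.39272, 2026.

\bibitem{WW}
S.~Wang and X.~Wang.
One-third Hölder stability of optimal transport maps from log-concave sources.
arXiv:2611.05534, 2026.

\bibitem{LOT}
W.~Wang, D.~Slep\v{c}ev, S.~Basu, J.~A. Ozolek, and G.~K. Rohde.
A linear optimal transportation framework for quantifying and visualizing variations in sets of images.
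\emph{Int. J. Comput. Vis.}, 101:254--269, 2013.

\end{thebibliography}

\end{document}
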